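\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}{Remark}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\T{\mathbb T}
\def\HH{\mathbb H}\def\E{\mathbb E}\def\e{\varepsilon}
\def\g{\gamma}\def\G{\Gamma}\def\cP{\mathcal P}\def\cK{\mathcal K}\def\cL{\mathcal L}
\def\SL{\mathrm{SL}_2}\def\one{\mathbf 1}
\DeclareMathOperator{\vol}{vol}

\title{Equidistribution over primes at the finest scale in the modular group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J71, 11N45; Secondary 11N36}

\begin{document}
\begin{abstract}
Petridis and Risager showed that the Cartan angles of the matrices in $\SL(\Z)$ with $a^2+b^2+c^2+d^2$ prime are equidistributed, provided that there are enough such matrices. Under the same hypothesis we prove equidistribution in almost all boxes as soon as the expected number of points in a box tends to infinity. This range is best possible. For one angle and their shifted size function the result is unconditional. At fixed scales we weaken their hypothesis, raising the exponent $1-2/\pi$ to any number below $1$. We remove the hypothesis when primes are replaced by products of at most four large primes.
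\end{abstract}
\maketitle

\section{Introduction}
Write $\T=\R/\Z$, and let $S_x$ be finite multisets in $\T^d$ with $\#S_x\to\infty$ as $x\to\infty$. They are equidistributed if each fixed box $B$, i.e.\ product of arcs, receives asymptotically the proportion $|B|$ of the points. A finer question is how quickly $B$ may shrink with $x$. We say that $S_x$ is \emph{equidistributed at the finest scale} if
\[
\int_{\T^d}\left|\frac{\#(S_x\cap(t+B))}{|B|\,\#S_x}-1\right|dt\to0
\quad\text{for all boxes $B=B(x)$ with }|B|\,\#S_x\to\infty .
\]
By Weyl's criterion this implies equidistribution. The condition on $B$ cannot be relaxed: if $|B|\,\#S_x$ is bounded and lies in $\frac12+\Z$, the integrand stays away from zero.

\begin{example}[Gaussian primes]
Hecke \cite{He} proved that the angles of the Gaussian primes of norm at most $x$ are equidistributed. Huang, Liu and Rudnick \cite{HLR} treated almost all narrow sectors, in a range which misses the finest scale by a power of $x$. J\"arviniemi and Ter\"av\"ainen \cite{JT} found Gaussian almost primes in almost all sectors of width $(\log x)^{C}/x$.
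\end{example}

\subsection{Main results}
Let $\G=\SL(\Z)$. For $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\G$ put $\nu(\g)=a^2+b^2+c^2+d^2=2\cosh r$, where $r=d_\HH(i,\g i)$. If $\nu(\g)\ge3$, the Cartan decomposition
\[
\g=\pm k(\pi\theta_1)a(e^{-r})k(\pi\theta_2),\quad
k(\phi)=\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix},\quad
a(y)=\begin{pmatrix}y^{1/2}&\\&y^{-1/2}\end{pmatrix},
\]
defines $\theta(\g)=(\theta_1,\theta_2)\in\T^2$. As in Petridis and Risager \cite{PR}, let $\pi_E(x)$ be the number of $\g$ for which $\nu(\g)$ is a prime up to $x$. Friedlander and Iwaniec \cite{FI} proved that $\pi_E(x)\ll x/\log x$. Assuming that the primes have level of distribution sufficiently close to $1$, they also proved
\begin{equation}\label{hyp}
\pi_E(x)\gg x/\log x .
\end{equation}

\subsubsection{Small boxes}
Petridis and Risager \cite[Thm 1.3]{PR} showed that \eqref{hyp} implies equidistribution of $\theta(\g)$ over primes. We extend this to all scales.

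\begin{thm}\label{primes}
Assume \eqref{hyp}. Then the points $\theta(\g)$ with $\nu(\g)$ a prime up to $x$ are equidistributed on $\T^2$ at the finest scale.
\end{thm}

The papers \cite{FI,PR} also study the size function $\nu+2$. For it the counting function over primes is known to be $\asymp x/\log x$, see \cite{FI}.

\begin{thm}\label{shifted}
Unconditionally, the angles $\theta_1(\g)$ with $\nu(\g)+2$ a prime up to $x$ are equidistributed on $\T$ at the finest scale.
\end{thm}

Both theorems come from one unconditional estimate. Let $l\in\{0,2\}$ and $0<\eta<1$. We call a set $\cP$ of integers in $[3,x]$ \emph{$(l,\eta)$-sifted} if, for every $n\in\cP$, the number $n+l$ has no prime factor below $x^\eta$. Put
\[
N_\cP(B)=\#\{\g\in\G:\nu(\g)\in\cP,\ \theta(\g)\in B\},\qquad N_\cP=N_\cP(\T^2).
\]

\begin{thm}\label{main}
For all $\e,\eta>0$ there are $h$ and $x_0$ with the following property. Let $x\ge x_0$, let $\cP$ be $(l,\eta)$-sifted, and let $B$ be a box with $|B|\ge h(\log x)/x$. If $l=2$, suppose that $B=I\times\T$. Then
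\begin{equation}\label{maineq}
\int_{\T^2}\bigl|N_\cP(t+B)-|B|N_\cP\bigr|\,dt\le\e|B|\frac{x}{\log x}.
\end{equation}
\end{thm}

Theorems \ref{primes} and \ref{shifted} follow with $\eta=1/2$, because only $O(x^{1/2})$ matrices have $\nu(\g)\le x^{1/2}$.

\subsubsection{A weaker hypothesis}
For fixed boxes the argument of \cite{PR} needs only
\[
\frac{\pi_E(x)}{x/\log x}(\log x)^{1-2/\pi}\to\infty,
\]
and it is asked there whether the exponent $1-2/\pi=0.36\ldots$ can be improved. It can be replaced by any number below $1$.

\begin{thm}\label{threshold}
If $\cP$ is $(0,\eta)$-sifted, $N_\cP>0$, $x\ge100$ and $0\ne m\in\Z^2$, then
\[
\frac1{N_\cP}\sum_{\nu(\g)\in\cP}e(m\cdot\theta(\g))\ll_{m,\eta}\left(\frac{x}{N_\cP\log^2x}\right)^{(\log\log x)^{-2/3}}.
\]
In particular $\theta(\g)$ is equidistributed over primes if $\pi_E(x)\gg x/(\log x)^{2-\e}$ for some $\e>0$.
\end{thm}

For general sifted sets the power $\log^2x$ is optimal, see Remark \ref{sharp}.

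\subsubsection{Almost primes}
Sedunova \cite{Se} proved that $\gg x/\log x$ matrices with $\nu(\g)\le x$ have $\nu(\g)$ squarefree with at most seven prime factors. Shparlinski and Xiao \cite{SX} obtained nine prime factors, with the matrices ordered by their largest entry. We reach four, and this gives a version of Theorem \ref{primes} with no hypothesis.

\begin{thm}\label{four}
Let $\cP$ consist of the squarefree $n\in[3,x]$ with at most four prime factors, all at least $x^{2/25}$. Then $N_\cP\asymp x/\log x$, and the points $\theta(\g)$ with $\nu(\g)\in\cP$ are equidistributed on $\T^2$ at the finest scale.
\end{thm}

\begin{rem}
We have not been able to remove the hypothesis from Theorem \ref{primes}, and we do not prove that $\pi_E(x)\to\infty$. That problem involves both $p-2$ and $p+2$, whereas the recent results \cite{JLL,Hu} on multiplicative functions at shifted primes concern one shift.
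\end{rem}

\begin{rem}
Conjugating a Gaussian prime above a factor of $\nu(\g)\pm2$ rotates $\theta(\g)$ and preserves $\nu(\g)$. This symmetry underlies \cite{EH,CKLW,PR}. To exploit it for about $x/\log x$ frequencies at once, we sort the frequencies along a chain of ranges of primes, an idea of Matom\"aki and Radziwi\l\l\ \cite{MR}. Our Weyl sums do not factor, so their mean value arguments are not available. We use instead a restriction inequality for a sieve majorant, in the spirit of Green and Tao \cite{GT}, and verify its hypothesis by $p$-adic mixing.

Section \ref{s2} collects estimates from multiplicative number theory. Section \ref{s3} contains the facts we need about $\G$ and the proof of Theorem \ref{threshold}. Theorems \ref{main} and \ref{four} are proved in Sections \ref{s4} and \ref{s5}.
\end{rem}

\section{Sums of multiplicative functions and of Hecke characters}\label{s2}
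Throughout, $L=\log x$, $e(t)=e^{2\pi it}$, and $\chi$ is the non-trivial character modulo $4$. The following is a case of \cite[Thm 1]{NT}. The fixed divisor $3$ of $n(n^2-4)$ is removed by splitting $n$ into classes modulo $3$.

\begin{thm}[Nair and Tenenbaum]\label{NT}
Let $g_1,g_2,g_3$ be non-negative multiplicative functions bounded by the divisor function. Then, with an absolute implied constant,
\[
\sum_{3\le n\le x}g_1(n-2)g_2(n)g_3(n+2)\ll x\exp\Bigl(\sum_{p\le x}\frac{g_1(p)+g_2(p)+g_3(p)-3}{p}\Bigr).
\]
\end{thm}

We call a prime $p\equiv1\bmod4$ \emph{split}, and fix a Gaussian prime $\varpi_p=\sqrt p\,e^{i\vartheta_p}$ above it. If $q$ is a product of distinct split primes, we put $\varpi_q=\prod_{p\mid q}\varpi_p$ and $\rho(q)=\prod_{p\mid q}(p+1)^{-1}$.

\begin{lem}\label{hecke}
Let $j\ne0$ be an integer and $y'\ge y\ge\exp((\log3|j|)^{0.69})$. Then
\[
\sum_{y<p\le y',\ p\text{ split}}\frac{\cos(4j\vartheta_p)}p\ll1 .
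\]
Without the lower bound on $y$ the sum is $O(\log3|j|)$.
\end{lem}
\begin{proof}
By Coleman \cite{Co}, the $L$-function of the character $(z/|z|)^{4j}$ has no zero with $\Re s\ge1-c(\log V)^{-2/3}(\log\log V)^{-1/3}$, where $V=|j|+|\Im s|+3$. The explicit formula, truncated at height $\exp(\sqrt{\log y})$, therefore gives
\[
\sum_{p\le y,\ p\text{ split}}\cos(4j\vartheta_p)\log p\ll y\exp(-(\log y)^{1/50})
\]
in the stated range. Now sum by parts. For the last claim, estimate the smaller primes trivially.
\end{proof}

\section{The modular group}\label{s3}
\subsection{Gaussian integers and Weyl sums}
As in \cite{FI,CKLW,PR}, put
\[
z_+(\g)=(a+d)+i(b-c),\qquad z_-(\g)=(a-d)-i(b+c),
\]
that is, $z_\pm(\g)=(1,-i)\,\g\,(1,\pm i)^T$. This identifies $\G$ with the set of pairs in $\Z[i]^2$ satisfying $z_+\equiv z_-\bmod2$ and $|z_+|^2-|z_-|^2=4$, and we have $|z_\pm|^2=\nu\pm2$. The vectors $(1,\pm i)$ are eigenvectors of $k(\phi)$. Hence, with $m_\pm=m_1\pm m_2$,
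\begin{equation}\label{angles}
e(m\cdot\theta(\g))=(z_+/|z_+|)^{m_+}(-z_-/|z_-|)^{m_-}.
\end{equation}
Let $A(n)$ be the number of $\g$ with $\nu(\g)=n$. Then $A(2)=4$, and for $n\ge3$ we have $A(n)\le16\,(1*\chi)(n-2)\,(1*\chi)(n+2)$. Theorem \ref{NT} gives $N_\cP\ll_\eta x/L$ for every $(l,\eta)$-sifted set $\cP$.

\begin{lem}\label{flip}
Fix a sign. Let $n\ge3$, and let $q$ be a product of distinct split primes, each dividing $n\pm2$ exactly once. Then
\[
\sum_{\nu(\g)=n}e(m\cdot\theta(\g))=\prod_{p\mid q}\bigl(1+e^{-2im_\pm\vartheta_p}\bigr)\sum_{\nu(\g)=n,\ \varpi_q\mid z_\pm(\g)}e(m\cdot\theta(\g)).
\]
\end{lem}
\begin{proof}
For $p\mid q$ exactly one of $\varpi_p,\overline\varpi_p$ divides $z_\pm$. Replacing this factor by its conjugate preserves $|z_\pm|$ and $z_\pm\bmod2$. We obtain commuting involutions of $\{\g:\nu(\g)=n\}$, and each orbit has exactly one element with $\varpi_q\mid z_\pm$. Sum \eqref{angles} over each orbit.
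\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Choose the sign so that $m_\pm\ne0$. Let $c(n)$ be the product of $|\cos(m_\pm\vartheta_p)|$ over the split primes dividing $n\pm2$ exactly once, and let $s=(\log L)^{2/3}\ge1$. By Lemma \ref{flip} and H\"older's inequality, the sum over $\g$ has absolute value at most
\[
\sum_{n\in\cP}A(n)c(n)\le N_\cP^{1-1/s}\Bigl(\sum_{n\in\cP}A(n)c(n)^s\Bigr)^{1/s}.
\]
By Theorem \ref{NT} the last sum is $\ll_\eta xL^{-2}e^{2\Sigma}$, where $\Sigma$ is the sum of $|\cos(m_\pm\vartheta_p)|^s/p$ over the split primes $p\le x$. Since $\sin^22\phi\le4\sin^2\phi$,
\[
|\cos\phi|^s\le\exp\bigl(-\tfrac s{16}(1-\cos4\phi)\bigr)=\sum_{j\ge0}c_j\cos(4j\phi).
\]
Here $c_j\ge0$, as one sees by expanding the exponential. Integration gives $c_0\ll s^{-1/2}$, and differentiating twice at $0$ gives $\sum j^2c_j=s/16$. Lemma \ref{hecke} now shows that $\Sigma\ll_m s^{-1/2}\log L+s\ll s$. Thus $e^{2\Sigma/s}\ll_m1$, which proves the bound. The last claim follows from Weyl's criterion.
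\end{proof}

\begin{rem}\label{sharp}
For small $\eta$, the fundamental lemma of the sieve and lattice point counting in congruence subgroups give $\gg x/L^2$ matrices with $\nu\le x$ for which $\nu(\nu+2)$ has no prime factor below $x^\eta$. There is no local obstruction, since $\nu$ takes the values $3$ and $11$. For each such value of $\nu$ there are $O_\eta(1)$ possibilities for $z_+$. So $\theta_1+\theta_2$ misses one arc of a fixed, sufficiently fine partition of $\T$. By the pigeonhole principle there are $(0,\eta)$-sifted sets with $N_\cP\gg x/L^2$ along which equidistribution fails.
\end{rem}

\subsection{Reduction modulo primes}
\begin{lem}\label{local}
Let $p$ be an odd prime and let $\kappa$ be uniformly distributed in $\SL(\mathbb F_p)$.
\begin{enumerate}
\item[(i)] The matrix $\kappa^T\kappa$ is uniformly distributed among the $p^2+\chi(p)p$ symmetric matrices of determinant $1$. The number of these with trace $n$ is $p-\chi(p)$ if $n^2\ne4$, and $p+\chi(p)(p-1)$ if $n^2=4$.
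\item[(ii)] If $\tau\in\G$ and $p\nmid\nu(\tau)^2-4$, then the values of $\nu(\kappa)$ and $\nu(\kappa\tau)$ leave at most two possibilities for $\kappa^T\kappa$.
\item[(iii)] If $p$ is split and the sign is fixed, then $\{\kappa:\varpi_p\mid z_\pm(\kappa)\}$ is a coset $\kappa_0G_p$ of a subgroup $G_p$ of index $p+1$.
\end{enumerate}
\end{lem}
\begin{proof}
Binary quadratic forms of determinant $1$ over $\mathbb F_p$ form one $\SL(\mathbb F_p)$-orbit. Those of trace $n$ are $\left(\begin{smallmatrix}n/2+X&Y\\Y&n/2-X\end{smallmatrix}\right)$ with $X^2+Y^2=n^2/4-1$, which gives (i). The trace of $\kappa^T\kappa$ is $\nu(\kappa)$. If $\tau\tau^T$ has coordinates $n',X',Y'$, then $\nu(\kappa\tau)=nn'/2+2(XX'+YY')$. In (ii) we have $X'^2+Y'^2\ne0$, so a line $XX'+YY'=c$ meets the conic at most twice. The condition in (iii) says that $\kappa$ maps one given line of $\mathbb F_p^2$ to another.
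\end{proof}

\subsection{Boxes and hyperbolic balls}
Let $B=[0,\Delta_1)\times[0,\Delta_2)$ with $\Delta_1\le\Delta_2\le1$, and suppose that $H:=x|B|\ge L$. For $t\in\T$ define
\[
w_1(t)=k(\pi t)a(\Delta_1)i,\qquad w_2(t)=k(-\pi t)a(\Delta_2)^{-1}i .
\]
Thus $w_j$ runs uniformly round the circle of radius $\log(1/\Delta_j)$ about $i$. Let $Y(w)=\max_{\g\in\G}\Im\g w$, and write $Y(t)$ for $Y(w_2(t))$.

\begin{lem}\label{box}\leavevmode
\begin{enumerate}
\item[(i)] If $x/L^2\le\nu(\g)\le x$ and $\theta(\g)\in t+B$, then $d_\HH(w_1(t_1),\g w_2(t_2))\le\log H+O(1)$.
\item[(ii)] We have $Y(t)\asymp Y(t')$ for $|t-t'|\le\Delta_2$. The set $\{t:Y(t)>y\}$ has measure $O(1/y)$.
\item[(iii)] There are $O(x/y)$ matrices with $3\le\nu(\g)\le x$ and $Y(\theta_2(\g))>y$.
\end{enumerate}
\end{lem}
\begin{proof}
We use
\begin{equation}\label{rankone}
k(\phi_1)a(e^{-r})k(\phi_2)=e^{r/2}(\sin\phi_1,\cos\phi_1)^T(-\sin\phi_2,\cos\phi_2)+O(e^{-r/2}).
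\end{equation}
In (i), the matrix $\pm k(-\pi t_1)\g k(-\pi t_2)$ has this form with $\phi_j\ll\Delta_j$. Multiply it by $a(\Delta_1)^{-1}$ on the left and by $a(\Delta_2)^{-1}$ on the right. The resulting entries are $\ll(e^r|B|)^{1/2}+(e^r|B|)^{-1/2}\ll H^{1/2}$, which proves (i).

The first claim in (ii) holds because $w_2(t)$ and $w_2(t')$ are a bounded distance apart. If $Y(t)>y$, some non-zero $v\in\Z^2$ has $|vk(-\pi t)a(\Delta_2)^{-1}|^2<1/y$. This forces $|v|<(\Delta_2y)^{-1/2}$, and confines $t$ to a set of measure $O((\Delta_2/y)^{1/2}/|v|)$. Summing over $v$ gives (ii).

If $T<\nu(\g)\le2T$, the longer row of $\g$ is a primitive vector of length $\asymp T^{1/2}$, and it determines $\g$ up to $O(1)$ choices. By \eqref{rankone} its direction is within $O(1/T)$ of that of $\pm(-\sin\pi\theta_2,\cos\pi\theta_2)$. Distinct directions of such vectors are $\gg1/T$ apart. So an arc of length $\Delta_2$ contains $\theta_2(\g)$ for $O(x\Delta_2+L)=O(x\Delta_2)$ matrices with $\nu(\g)\le x$. Now (iii) follows from (ii).
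\end{proof}

\subsection{Spectral gaps}\label{gaps}
Let $\G'$ be a congruence subgroup, and let $L^2_0$ be the space of functions of mean zero in $L^2(\G'\backslash\HH)$. By Selberg \cite{Sel} its spectrum consists of numbers $s(1-s)$ with $1/2\le\Re s\le3/4$. Let $\mathsf A_r$ denote averaging over circles of radius $r$, and $\mathsf T_r$ integration over the balls $D(w,r)$. The operator $\mathsf A_r$ acts by the spherical function $\Phi_s(r)$. We have $|\Phi_s|\le\Phi_{\Re s}$, and for real $s$
\[
e^{(s-1)r}\ll\Phi_s(r)\ll\min\bigl(1+r,(2s-1)^{-1}\bigr)e^{(s-1)r}.
\]
Hence $\|\mathsf A_r\|\ll e^{-r/4}$ and $\|\mathsf T_r\|\ll e^{3r/4}$ on $L_0^2$. For $r\ge1$ the multiplier of $\mathsf T_r$ is $O(re^{r\Re s})$, and it is $\gg e^{rs}$ when $s$ is real.

\begin{lem}\label{spectral}
Let $M\ge1$ and $r\ge1$.
\begin{enumerate}
\item[(i)] If $\varphi$ is $\G(M)$-invariant, $1$-Lipschitz and bounded by $1$, then $\mathsf A_r\varphi(i)$ differs from the mean of $\varphi$ by $O(M^{3/2}e^{-r/8})$.
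\item[(ii)] For $\tau_0\in\G$ and $w\in\HH$,
\[
\sum_{\tau\in\G(M)\tau_0}\vol\bigl(D(w,r)\cap D(\tau w,r)\bigr)\ll\frac{e^{2r}}{[\G:\G(M)]}+e^{3r/2}Y(w).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) Subtract the mean. Averaging $\varphi$ over balls of radius $\delta\le1$ changes it by at most $\delta$, and this averaging commutes with $\mathsf A_r$. So Cauchy's inequality gives
\[
\mathsf A_r\varphi(i)\ll\delta+\delta^{-1}\|\mathsf A_r\varphi\|_2\ll\delta+\delta^{-1}M^{3/2}e^{-r/4}.
\]
Take $\delta=e^{-r/8}$.

(ii) Put $K_{w,r}=\sum_{\g\in\G(M)}\one_{D(\g w,r)}$. The sum is $\ll\langle K_{w,r},K_{\tau_0w,r}\rangle$, and $K_{w,r}\ll\mathsf T_{r+1}K_{w,1}$ pointwise. We have $\int K_{w,1}\ll1$ and $\|K_{w,1}\|_2^2\ll\#\{\g\in\G:d_\HH(w,\g w)\le2\}\ll Y(w)$. Separating the constant part shows that $\|K_{w,r}\|_2^2$ satisfies the stated bound. The same holds for $\tau_0w$, and we apply Cauchy's inequality.
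\end{proof}

Put $\widehat\G=\prod_p\SL(\Z_p)$. By strong approximation,
\[
\mathcal X:=\SL(\Q)\backslash\SL(\mathbb A)=\G\backslash(\SL(\R)\times\widehat\G).
\]
We give $\mathcal X$ its invariant probability measure, and $\SL(\mathbb A)$ acts by right translation.

\begin{lem}\label{mixing}
Let $S$ be a finite set of primes $p\ge5$. Let $\varphi,\varphi'\in L^2(\mathcal X)$ have mean zero and be invariant under the kernel of $\SL(\Z_p)\to\SL(\mathbb F_p)$ for all $p\in S$. Let $g\in\SL(\mathbb A)$, and suppose that for $p\in S$ the largest $p$-adic absolute value of an entry of $g_p$ is $p^{j_p}$ with $j_p\ge20$. Then
\[
|\langle\varphi,g\varphi'\rangle|\le\|\varphi\|_2\|\varphi'\|_2\prod_{p\in S}p^{-1}.
\]
\end{lem}
\begin{proof}
The orthogonal complement of the constants is a direct integral of irreducible representations $\bigotimes\pi_v$. By Gelbart and Jacquet \cite{GJ}, each $\pi_p$ has matrix coefficients in $L^{4+\e}$ on a dense subspace. Consider unit vectors in $\pi_p$ whose $\SL(\Z_p)$-spans have dimension at most $p^3$. By Cowling, Haagerup and Howe \cite{CHH} their matrix coefficient at $g_p$ is at most $p^3\,\Xi(g_p)^{1/2}$ in absolute value, where $\Xi(g_p)\le(2j_p+1)p^{-j_p}$ is Harish-Chandra's function. So the compression of $\pi_p(g_p)$ to the vectors fixed by the kernel has norm at most $1/p$. These norms multiply in tensor products, and the other components of $g$ act unitarily.
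\end{proof}

\section{Equidistribution in small boxes}\label{s4}
In this section we fix $l$ and a sign, with the sign equal to $-$ if $l=2$. The box $B$ is as in Lemma \ref{box}, with $hL\le H\le2hL$ for some $h\ge1$. We take $x$ large in terms of $h$ and $\eta$, so that $1/x\le\Delta_1\le x^{-1/3}$. Implied constants depend on $\eta$ only. For a split prime $p$ put
\[
\alpha_p=\frac{40\vartheta_p}{\pi}(1,\pm1)\in\T^2 .
\]
Our convention for Fourier coefficients is $\widehat f(m)=\int f(t)e(m\cdot t)\,dt$.

\subsection{A sieve majorant}
We call $\cP$ \emph{regular} if every $\g$ with $\nu(\g)\in\cP$ satisfies $\nu(\g)\ge x/L^2$ and $Y(\theta_2(\g))\le L^{20}$.

\begin{prop}\label{majorant}
Let $\cP$ be regular and $(l,\eta)$-sifted. Let $q\le\exp(L^{0.95})$ be a product of distinct split primes with $\sum_{p\mid q}1/p\le1$. There are $C_0=C_0(\eta)$ and a real function $F\in L^2(\T^2)$ such that
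\begin{equation}\label{maj}
\frac{L}{H\rho(q)}\#\{\g:\nu(\g)\in\cP,\ \varpi_q\mid z_\pm(\g),\ \theta(\g)\in t+B\}\le C_0(1+F(t)).
\end{equation}
Moreover, if $\alpha=\sum e_p\alpha_p$ with integers $e_p$ satisfying $\sum|e_p|\log p\le L^{0.95}$, then
\begin{equation}\label{decay}
\int_{\T^2}F(t)F(t+\alpha)\,dt\ll\Bigl(1+\frac{q^5}h\Bigr)\prod_{e_p\ne0}p^{-1}.
\end{equation}
In particular $\|F\|_2^2\ll1+q^5/h$.
\end{prop}

\begin{proof}
\emph{Step 1: the weights.} Let $R=x^{\min(\eta,1/1000)}$, and fix a smooth real function $V$ supported in $(-1,1)$ with $V(0)=1$. For $\kappa\in\widehat\G$ put
\[
\beta(\kappa)=\Bigl(\sum_{d\mid\nu(\kappa)+l}\mu(d)V\Bigl(\frac{\log d}{\log R}\Bigr)\Bigr)^2,\qquad
W(\kappa)=\frac L{\rho(q)}\one_{\varpi_q\mid z_\pm(\kappa)}\,\beta(\kappa).
\]
Then $\beta(\g)=1$ if $\nu(\g)\in\cP$, and $W$ depends only on $\kappa$ modulo a squarefree integer. Write $V(u)=\int\widetilde V(\xi)e^{i\xi u}d\xi$. Cauchy's inequality gives
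\[
\beta(\kappa)\ll\int_\R|\widetilde V(\xi)|\prod_{p<R,\ p\mid\nu(\kappa)+l}\beta_p(\xi)\,d\xi,\qquad
\beta_p(\xi)=\min\Bigl(2,\frac{|\xi|\log p}{\log R}\Bigr)^2,
\]
and we have $\sum_{p<R}\beta_p(\xi)/p\ll\log(2+|\xi|)$.

Let $\E$ be the Haar average over $\kappa$. Conditions at distinct primes are independent. By Lemma \ref{local}(i), the probability $g_l(p)$ that $p\mid\nu(\kappa)+l$ is $O(1/p)$, and $\sum_{p<R}g_l(p)=\log L+O(1)$. On the support of $W$ no prime factor of $q$ divides $\nu(\kappa)+l$, and omitting these primes changes the last sum by $O(1)$. When we insert the bound above in $\E\,W(\kappa)W(\kappa\tau)$, the factor at a prime $p<R$ not dividing $q$ is, by Lemma \ref{local}(ii),
\[
1+(\beta_p(\xi)+\beta_p(\xi')-2)g_l(p)+O(p^{-2}),
\]
except that the error is $O(1/p)$ if $p\mid\nu(\tau)^2-4$. For $\E W$ and $\E W^2$ the factors are $1+(\beta_p(\xi)-1)g_l(p)$ and $1+(\beta_p(\xi)\beta_p(\xi')-1)g_l(p)$. The primes dividing $q$ are handled by Lemma \ref{local}(iii). Since $\widetilde V$ decays faster than any power, we obtain $\E W\ll1$ and $\E W^2\ll L/\rho(q)$, and for $\nu(\tau)>2$
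\begin{equation}\label{pair}
\E\,W(\kappa)W(\kappa\tau)\ll\frac{\one_{\tau\in\G_q}}{\rho(q)}\,\mathfrak S(\tau),\qquad
\mathfrak S(\tau)=\prod_{p\mid\nu(\tau)^2-4,\ p\nmid q}\Bigl(1+\frac Cp\Bigr).
\end{equation}
Here $C$ is absolute, and $\G_q$ is the group of $\tau\in\G$ which reduce into $G_p$ for all $p\mid q$. It has index $1/\rho(q)\le q^2$.

\emph{Step 2: the function $F$.} Let $\psi$ be a $1$-Lipschitz function with values in $[0,1]$, equal to $1$ up to the bound in Lemma \ref{box}(i), and vanishing beyond some $r=\log H+O(1)$. Let $U=\{t_2:Y(t_2)\le L^{21}\}$. For $t_2\in U$ define a function on $\mathcal X$ by
\[
\varphi_{t_2}(g,\kappa)=\frac1H\sum_{\g\in\G}W(\kappa^{-1}\g)\,\psi\bigl(d_\HH(gi,\g w_2(t_2))\bigr).
\]
We write $\varphi_{t_2}(gi)$ for $\varphi_{t_2}(g,1)$. By unfolding, the mean of $\varphi_{t_2}$ is $\ll\E W$, so it is at most some $C_0\ge1$. Let $\varphi^0_{t_2}$ be $\varphi_{t_2}$ minus its mean. Put $F(t)=C_0^{-1}\varphi^0_{t_2}(w_1(t_1))$ for $t_2\in U$, and $F(t)=0$ otherwise. By Lemma \ref{box}, the left side of \eqref{maj} vanishes for $t_2\notin U$, and is at most $\varphi_{t_2}(w_1(t_1))$ for $t_2\in U$. This proves \eqref{maj}.

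\emph{Step 3: the norm of $\varphi_{t_2}$.} With $w=w_2(t_2)$, unfolding gives
\[
\|\varphi_{t_2}\|_2^2\ll H^{-2}\sum_{\tau\in\G}\vol\bigl(D(w,r)\cap D(\tau w,r)\bigr)\,\E\,W(\kappa)W(\kappa\tau).
\]
The four $\tau$ with $\nu(\tau)=2$ contribute $\ll L/(H\rho(q))\le q^2/h$. Every other $\tau$ which contributes has $0<\nu(\tau)^2-4\le x^{O(1)}$. We claim that for these
\[
\mathfrak S(\tau)\ll\sum_{\substack{d\mid\nu(\tau)^2-4\\ d\le L^{1/20},\ (d,q)=1}}\frac{\mu^2(d)C^{\omega(d)}}d .
\]
Indeed, $\nu(\tau)^2-4$ has $O(L)$ prime factors, so for fixed $c>0$ the primes above $L^c$ contribute a bounded factor. Expand the rest of the product as a sum over $d$. The weighted mean of $\log d$ is at most $C\sum_{p\le L^c}(\log p)/p$, which is at most $\frac1{40}\log L$ if $c$ is small. The claim follows from Markov's inequality.

By Lemma \ref{local}(i), the conditions $\tau\in\G_q$ and $d\mid\nu(\tau)^2-4$ select a proportion $O(\rho(q)d^{-1/2})$ of the at most $(qd)^3$ cosets of $\G(qd)$. So by \eqref{pair} and Lemma \ref{spectral}(ii), the $\tau$ with $\nu(\tau)>2$ contribute
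\[
\ll\sum_{d\le L^{1/20}}\frac{C^{\omega(d)}}d\Bigl(d^{-1/2}+q^5d^3H^{-1/2}Y(t_2)\Bigr)\ll1+q^5L^{-1/4}Y(t_2).
\]
Lemma \ref{box}(ii) gives $\int_UY\ll\log L$. Therefore
\begin{equation}\label{norm}
\int_U\|\varphi^0_{t_2}\|_2^2\,dt_2\ll1+q^5/h .
\end{equation}

\emph{Step 4: correlations.} Let $k_0=k(40\sum e_p\vartheta_p)$. Its eigenvalues are $\prod(\varpi_p/\overline\varpi_p)^{20e_p}$ and the inverse of this number. So $k_0\in\SL(\Q)$, and its entries have least common denominator $D=\prod p^{20|e_p|}=x^{o(1)}$. Write $t'=t+\alpha$. Then $w_1(t_1')=k_0w_1(t_1)$. For $t_2,t_2'\in U$ we claim that
\begin{equation}\label{circle}
\int_\T\varphi^0_{t_2}(w_1(t_1))\,\varphi^0_{t_2'}(k_0w_1(t_1))\,dt_1=\langle\varphi^0_{t_2},k_f^{-1}\varphi^0_{t_2'}\rangle+O(x^{-1/40}),
\end{equation}
where $k_f$ is the image of $k_0$ in the finite adeles.

By left invariance under $\SL(\Q)$ we have $(k_f^{-1}\varphi^0_{t_2'})(g,1)=\varphi^0_{t_2'}(k_0gi)$. Expanding both weights $\beta$ writes the product $\varphi^0_{t_2}\cdot k_f^{-1}\varphi^0_{t_2'}$ as a sum of at most $R^4$ functions. Each has some level $M\le qR^4D^2\le x^{1/200}$. It may thus be viewed as a function on $\G(M)\backslash\HH$, with the same mean as on $\mathcal X$. Since $t_2,t_2'\in U$, the sums over $\g$ have $L^{O(1)}$ non-zero terms at any point. So each of these functions has supremum and Lipschitz constant $x^{o(1)}$. Lemma \ref{spectral}(i) now gives \eqref{circle}, with error $\ll R^4x^{3/400+o(1)}\Delta_1^{1/8}\ll x^{-1/40}$.

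Apply Lemma \ref{mixing} to \eqref{circle} with $S=\{p:e_p\ne0\}$. Then integrate over $t_2$, using Cauchy's inequality and \eqref{norm}. This proves \eqref{decay}, the error term being absorbed because $\prod_{p\in S}p=x^{o(1)}$.
\end{proof}

\subsection{A restriction inequality}
When $q$ is large compared with $h$, most translates of $B$ contain no point counted in \eqref{maj}, and $\|F\|_2$ is large. The next lemma recovers a uniform bound on the frequencies that we need. For a symmetric probability measure $\sigma$ on $\T^2$ put
\[
\cK(\sigma)=\{m\in\Z^2:\widehat\sigma(m)\ge1-2^{-30}\}.
\]

\begin{lem}\label{restriction}
Let $v\ge1$ be an integer. Suppose that $0\le f\le1+F$, where $\|F\|_2\le2^v$ and $\|F*\sigma^{*v}\|_2\le2^{-100v}$. Then
\[
\sum_{m\in\cK(\sigma)}|\widehat f(m)|^2\le26 .
\]
\end{lem}
\begin{proof}
Let $T$ be convolution with $\sigma$. Write $f=f_1+f_2$ with $f_1=\min(f,16^v)$. We have $\int f\le2$ and $\|f\|_2\le2^{v+1}$, so $\int f_2\le16^{-v}\|f\|_2^2\le4^{1-v}$. As $0\le T^vf_2\le1+T^vF$,
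\[
\sum_{m\in\cK(\sigma)}|\widehat f_2(m)|^2\le4^v\|T^vf_2\|_2^2\le4^v\Bigl(\int f_2+\|f_2\|_2\|T^vF\|_2\Bigr)\le5 .
\]

To treat $f_1$, let $K=2^{30}$ and $N=Kv$, and put
\[
P(y)=\sum_{j\le v}\binom Njy^j(1-y)^{N-j},\qquad y_m=\frac{1-\widehat\sigma(m)}2\in[0,1].
\]
This is the probability that a binomial variable of mean $Ny$ is at most $v$. So $0\le P\le1$ on $[0,1]$, and $P(y_m)\ge1/2$ for $m\in\cK(\sigma)$ by Markov's inequality. Since $\binom Nj\le(3/K)^{2v}\binom{N+2v}{j+2v}$ for $j\le v$, we also have $y^{2v}P(y)\le(3/K)^{2v}$.

Let $\Psi=P(\frac{1-T}2)f_1$, a real function. The operators $(1\pm T)/2$ are contractions on $L^\infty$, so
\[
\|\Psi\|_\infty\le16^v\sum_{j\le v}\binom Nj\le(16eK)^v .
\]
Write $\partial_\alpha G=G(\cdot+\alpha)-G$. If $\alpha^{(1)},\alpha^{(2)},\ldots$ are independent with law $\sigma$, then
\[
\|G\|_{(j)}^2:=\E\|\partial_{\alpha^{(1)}}\cdots\partial_{\alpha^{(j)}}G\|_2^2=\sum_m(4y_m)^j|\widehat G(m)|^2 .
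\]
Hence $\|\Psi\|_{(4v)}\le16^v(12/K)^{2v}$. By Leibniz's rule, an $8v$-fold difference of $\Psi^2$ is a sum of $2^{8v}$ products of two translated differences of $\Psi$. In each product one factor carries at least $4v$ differences. We estimate that factor in $L^2$, keeping $4v$ of its differences, and the other factor in $L^\infty$. Each of the remaining $4v$ differences costs a factor $2$. Thus
\[
\|\Psi^2\|_{(8v)}\le2^{12v}\|\Psi\|_\infty\|\Psi\|_{(4v)}\le(2^{20}\cdot144e/K)^v\le2^{-v}.
\]
Every $m$ satisfies $\widehat\sigma(m)>1/2$ or $4y_m\ge1$. So Parseval's identity gives
\[
|\langle F,\Psi^2\rangle|\le2^v\|T^vF\|_2\|\Psi\|_\infty^2+\|F\|_2\|\Psi^2\|_{(8v)}\le2 .
\]
Finally let $I=\langle f_1,\Psi\rangle=\sum P(y_m)|\widehat f_1(m)|^2$. Then $I\ge\|\Psi\|_2^2$, and by Cauchy's inequality
\[
I^2\le\int f_1\cdot\int(1+F)\Psi^2\le2(I+2).
\]
So $I\le4$, and $\sum_{m\in\cK(\sigma)}|\widehat f_1(m)|^2\le8$. The lemma follows, as $2(8+5)=26$.
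\end{proof}

\subsection{Proof of Theorem \ref{main}}
We shall choose $u_0$ large in terms of $\e$ and $\eta$, put $h=\exp(5u_0^{180})$, and take $x$ large. By cutting the first side of $B$ into equal parts and using the triangle inequality, we may assume that $hL\le H\le2hL$. Since $\theta(\g^T)=(-\theta_2(\g),-\theta_1(\g))$, we may also assume that $\Delta_1\le\Delta_2$. When $l=2$ this already holds, with $\Delta_2=1$.

\subsubsection{Ranges of primes}
Let $u_1=L^{1/10}$ and $u_{j+1}=u_j^{1/20}$ for $j\ge1$, and let $J$ be the last index with $u_J\ge u_0$. For $1\le j\le J$ let $\mathcal B_j$ be the set of split primes with $u_j^7<\log p\le u_j^8$, and put
\[
\cL_j=\sum_{p\in\mathcal B_j}\frac2{p+1}=\log u_j+O(1),\qquad b_j=\lfloor\cL_j^{1/4}\rfloor,\qquad \Omega_j=\lceil\cL_j-\cL_j^{3/4}\rceil .
\]
As $\log u_j\ge20^{J-j}\log u_0$, for every fixed $c>0$ we have
\begin{equation}\label{summable}
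\sum_{j\le J}e^{-cb_j}\to0\quad\text{as }u_0\to\infty,\text{ uniformly in }x.
\end{equation}
Let $\sigma_j$ be the law of $\alpha_p$ multiplied by a random sign, where $p\in\mathcal B_j$ is drawn with probability $2/((p+1)\cL_j)$. Denoting the average over $p$ by $\E_j$, we have $\widehat\sigma_j(m)=\E_j\cos(80m_\pm\vartheta_p)$. Put $\cK_j=\cK(\sigma_j)$ and $\cK_{J+1}=\Z^2$. Since $1-\cos80\phi\le3200\sin^2\phi$, there is an absolute $c_1>0$ with
\begin{equation}\label{gain}
\E_j\cos^2(m_\pm\vartheta_p)\le e^{-c_1}\qquad(m\notin\cK_j).
\end{equation}

\subsubsection{Removing atypical radii}
Suppose that we delete from $\cP$ a set of $n$ carrying $Z$ matrices in total. This changes the left side of \eqref{maineq} by at most $2|B|Z$.

The $n<x/L^2$ carry $O(x/L^2)$ matrices. By Lemma \ref{box}(iii), only $O(x/L^{20})$ further $n$ violate regularity. These also carry $O(x/L^2)$ matrices, by Cauchy's inequality and the bound $\sum_{n\le x}A(n)^2\ll xL^{15}$, which follows from the fourth moment of the divisor function.

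Let $\omega_j(n)$ be the number of $p\in\mathcal B_j$ dividing $n\pm2$ exactly once. With $\lambda=1-\cL_j^{-1/4}$, Theorem \ref{NT} gives
\[
\sum_{\substack{n\in\cP\\ \omega_j(n)<\Omega_j}}A(n)\le\sum_{n\in\cP}A(n)\lambda^{\omega_j(n)-\lambda\cL_j}\ll\frac xL\,e^{(\lambda-1-\lambda\log\lambda)\cL_j}\le\frac xL\,e^{-\cL_j^{1/2}/2}.
\]
By \eqref{summable} we may therefore assume that $\cP$ is regular, and that $\omega_j(n)\ge\Omega_j$ for all $n\in\cP$ and $j\le J$. If $l=0$ we arrange this for both signs.

Put $f(t)=(L/H)N_\cP(t+B)$. We shall prove that
\begin{equation}\label{goal}
\sum_{m_\pm\ne0}|\widehat f(m)|^2\ll\sum_{j\le J}e^{-c_1b_j}+\frac1x .
\end{equation}
If $l=0$, the two signs together cover all $m\ne0$. If $l=2$, then $\widehat f(m)=0$ unless $m_2=0$, and in that case $m_-=m_1$. So in both cases \eqref{goal} and \eqref{summable} make $\|f-\int f\|_2$ as small as we wish. This implies \eqref{maineq}.

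\subsubsection{Using one range of primes}
Fix $j\le J$, and let $q$ run over the products of $b_j$ distinct primes of $\mathcal B_j$. Define
\[
f_q(t)=\frac L{H\rho(q)}\sum_\g\binom{\Omega_j}{b_j}\binom{\omega_j(\nu(\g))}{b_j}^{-1},\qquad
\lambda_q=\binom{\Omega_j}{b_j}^{-1}\prod_{p\mid q}\frac2{p+1}.
\]
Here $\g$ runs over those matrices counted in \eqref{maj} for which every $p\mid q$ divides $\nu(\g)\pm2$ exactly once. These are weights of Ramar\'e's type, and they are at most $1$. So $0\le f_q\le C_0(1+F_q)$, where $F_q$ is given by Proposition \ref{majorant}.

For each $n\in\cP$ we average Lemma \ref{flip} over the $\binom{\omega_j(n)}{b_j}$ available values of $q$. This gives
\[
\widehat f(m)=\sum_q\lambda_q\widehat f_q(m)\prod_{p\mid q}\frac{1+e^{-2im_\pm\vartheta_p}}2 .
\]
We have $(\cL_j/(\Omega_j-b_j))^{b_j}\ll1$, and hence
\[
\sum_q\lambda_q\ll1,\qquad\sum_q\lambda_q\prod_{p\mid q}\cos^2(m_\pm\vartheta_p)\ll\bigl(\E_j\cos^2(m_\pm\vartheta_p)\bigr)^{b_j}.
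\]
By Cauchy's inequality and \eqref{gain},
\begin{equation}\label{one}
|\widehat f(m)|^2\ll e^{-c_1b_j}\sum_q\lambda_q|\widehat f_q(m)|^2\qquad(m\notin\cK_j).
\end{equation}

We claim that
\begin{equation}\label{two}
\sum_{m\in\cK_{j+1}}|\widehat f_q(m)|^2\ll1 .
\end{equation}
If $j=J$, then $u_J<u_0^{20}$, so $q^5\le h$ and $\|F_q\|_2\ll1$. In this case \eqref{two} follows from Parseval's identity.

If $j<J$, we apply Lemma \ref{restriction} to $f_q/C_0$, with $\sigma=\sigma_{j+1}$ and $v=\lceil u_j^9\rceil$. The quantity $\|F_q*\sigma^{*v}\|_2^2$ is the mean of the left side of \eqref{decay}, where $\alpha$ is a sum of $2v$ independent draws from $\sigma$. The bound \eqref{decay} applies, because $2vu_{j+1}^8\ll L^{0.94}$. Let $Q=\exp(u_{j+1}^7)$. Each prime of $\mathcal B_{j+1}$ exceeds $Q$ and is drawn with probability at most $1/Q$. So the probability that at least $v/2$ draws repeat an earlier prime is at most $4^v(2v/Q)^{v/2}$. In all other cases at least $v$ primes are drawn exactly once, and these have $e_p\ne0$. Therefore
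\[
\|F_q\|_2^2\ll q^5,\qquad\|F_q*\sigma^{*v}\|_2^2\ll q^5\bigl(4^v(2v/Q)^{v/2}+Q^{-v}\bigr).
\]
As $u_0\to\infty$ we have $\log q\le b_ju_j^8=o(v)$ and $Q/v\to\infty$, uniformly in $j$. So the hypotheses of Lemma \ref{restriction} hold for large $u_0$, and \eqref{two} follows.

\subsubsection{Conclusion}
Every $m\notin\cK_1$ lies in $\cK_{j+1}\setminus\cK_j$ for some $1\le j\le J$. By \eqref{one} and \eqref{two},
\[
\sum_{m\notin\cK_1}|\widehat f(m)|^2\ll\sum_{j\le J}e^{-c_1b_j}.
\]
The primes of $\mathcal B_1$ exceed $\exp(L^{0.7})$. If $m_\pm\ne0$ and $|m_1|,|m_2|\le x^4$, then Lemma \ref{hecke} gives $\widehat\sigma_1(m)\ll1/\cL_1$, so $m\notin\cK_1$. The larger $m$ contribute $O(1/x)$, because $N_\cP\ll x/L$ implies $\widehat f(m)\ll\prod_{i=1,2}(1+\Delta_i|m_i|)^{-1}$. This proves \eqref{goal} and Theorem \ref{main}.\qed

\section{Counting over almost primes}\label{s5}
\subsection{The level of distribution}
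For squarefree $d$, let $N_d(x)$ count the $\g$ with $\nu(\g)\le x$ and $d\mid\nu(\g)$. Let $g(d)$ be the proportion of $\SL(\Z/d\Z)$ on which $\nu$ vanishes. The function $g$ is multiplicative, and $g(2)=1/3$. For odd $p$, Lemma \ref{local} gives $g(p)=(p-\chi(p))/(p^2+\chi(p)p)$.

\begin{prop}\label{level}
For squarefree $d\le x^{1/3}$ we have
\[
N_d(x)=6g(d)x+O_\e(x^{11/12+\e}d^{-3/4}).
\]
\end{prop}

This gives level of distribution $1/3$. The estimate in \cite{Se}, which refines one in \cite{FI}, has $d^{-1/2}$ in place of $d^{-3/4}$ and gives level $1/6$. We control small eigenvalues by counting matrices, following Sarnak and Xue \cite{SaX}. Grimmelt and Merikoski \cite{GM} use a closely related argument for correlations of the divisor function in progressions.

\begin{proof}
We may assume that $x$ is large. We work on $\G'\backslash\HH$, where $\G'=\{\g\in\G:\g^T\g\equiv I\bmod d\}$. The cosets $\G'\g$ correspond to the values of $\g^T\g\bmod d$. Let $\mathcal C$ be the set of cosets on which $d\mid\nu$. Then $\#\mathcal C=g(d)[\G:\G']\ll d^{1+\e}$. For $0<\delta\le1$ let $\psi_\g$ be the uniform probability density on $D(\g i,\delta)$, and put
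\[
\varphi_1=\sum_{\g\in\G'}\psi_\g,\qquad\varphi_2=\sum_{d\mid\nu(\g)}\psi_\g .
\]
Since $-I\in\G'$, their integrals are $2$ and $2\#\mathcal C$. Also $\|\varphi_1\|_2\ll\delta^{-1}$ and $\|\varphi_2\|_2\ll\delta^{-1}d^{1/2+\e}$.

Let $2\cosh r_0=x$. By unfolding, $2N_d(x)$ lies between the values of $\langle\mathsf T_r\varphi_1,\varphi_2\rangle$ at $r=r_0-2\delta$ and $r=r_0+2\delta$. For these $r$ the constant function contributes
\[
2\pi(\cosh r-1)\frac{4\,\#\mathcal C}{\frac\pi3[\G:\G']}=12g(d)x+O(g(d)(\delta x+1)).
\]
Let $\varphi_j^0$ be the projection of $\varphi_j$ to $L^2_0$, and let $\Theta$ be the operator on $L_0^2$ with multiplier $\Re s-1/2\in[0,1/4]$. By Section \ref{gaps}, the rest of the spectrum contributes
\begin{equation}\label{rest}
\ll x^{1/2}L\,(x/d^3)^{1/4}\,\|d^{2\Theta}\varphi_1^0\|_2\,\|d^{\Theta}\varphi_2^0\|_2,
\end{equation}
and for $y\ge1$ we have
\[
\|y^\Theta\varphi_j^0\|_2^2\ll\|\varphi_j\|_2^2+y^{-1}\|\mathsf T_{1+\log y}\varphi_j\|_2^2 .
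\]

Consider two balls of radius $2+\log y$ about $i$ and $\tau i$. They are disjoint unless $\nu(\tau)\ll y^2$. Their intersection lies in a ball of area $O(y\,\nu(\tau)^{-1/2})$ about the midpoint. If $\tau\in\G'$, then $\tau^T\equiv\tau^{-1}\bmod d$, so $d\mid z_-(\tau)$ and $d^2\mid\nu(\tau)-2$. Taking $y=d^2$ and using $A(n)\ll n^\e$, we get
\[
y^{-1}\|\mathsf T_{1+\log y}\varphi_1\|_2^2\ll\sum_{n\ll d^4,\ d^2\mid n-2}\frac{A(n)}{n^{1/2}}\ll d^\e .
\]
For any $\tau\in\G$, Lemma \ref{local} shows that $O(d^\e\gcd(d,\nu(\tau)^2-4))$ cosets $\G'\g\in\mathcal C$ satisfy $d\mid\nu(\g\tau)$. Taking $y=d$, we get
\[
y^{-1}\|\mathsf T_{1+\log y}\varphi_2\|_2^2\ll d^\e\sum_{d'\mid d}d'\sum_{n\ll d^2,\ d'\mid n^2-4}n^{-1/2}\ll d^{2\e}\sum_{d'\mid d}d'\Bigl(1+\frac d{d'}\Bigr)\ll d^{1+3\e}.
\]
So \eqref{rest} is $O(\delta^{-2}x^{3/4+\e}d^{-1/4})$. The choice $\delta=(d^3/x)^{1/12}$ finishes the proof.
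\end{proof}

\subsection{Proof of Theorem \ref{four}}
We use Richert's weights \cite{Ri}. Let $D=x^{8/25}$, $z=D^{1/4}=x^{2/25}$ and $y=D^{3/4}$. Consider
\[
\Sigma=\sum_{\substack{n\le x\\ p\mid n\Rightarrow p\ge z}}A(n)\Bigl(1-\frac65\sum_{p\mid n,\ p<y}\Bigl(1-\frac{\log p}{\log y}\Bigr)\Bigr).
\]
The $n$ which are not squarefree contribute $O(x^{1+\e}/z)$. If $n$ is squarefree with at least five prime factors, the inner sum is at least $5-\log x/\log y=5/6$, so the weight is not positive. Hence $N_\cP\ge\Sigma-o(x/L)$.

By Proposition \ref{level}, the remainders for the moduli up to $D$ sum to $O(x^{299/300+\e})$. We apply the linear sieve \cite[Ch.~12]{OdC}, with level $D$ to the whole sequence and with level $D/p$ to the multiples of $p$. With $\g_0$ denoting Euler's constant, the lower bound function equals $\frac12e^{\g_0}\log3$ at $s=4$, and the upper bound function equals $2e^{\g_0}/s$ for $1\le s\le3$. Writing $p=D^t$, we find
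\[
\Sigma\ge3e^{\g_0}x\prod_{p<z}(1-g(p))\Bigl(\log3-\frac65\int_{1/4}^{3/4}\frac{1-4t/3}{t(1-t)}\,dt-o(1)\Bigr).
\]
The integral equals $\frac23\log3$, so the bracket tends to $\frac15\log3$. Therefore $N_\cP\gg x/L$. The set $\cP$ is $(0,2/25)$-sifted. So $N_\cP\ll x/L$, and Theorem \ref{main} gives equidistribution at the finest scale.\qed

\end{document}
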